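\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Known}{Theorem}
\renewcommand{\theKnown}{\Alph{Known}}

\newcommand{\is}{\approx}
\newcommand{\ov}{\overline}
\newcommand{\DS}{\mathsf{DS}}
\newcommand{\DSH}{\mathsf{DS}_{\mathsf H}}
\newcommand{\DA}{\mathsf{DA}}
\newcommand{\LH}{\mathsf{LH}}
\newcommand{\LG}{\mathsf{LG}}
\newcommand{\LI}{\mathsf{LI}}
\DeclareMathOperator{\old}{old}
\DeclareMathOperator{\tail}{tail}
\DeclareMathOperator{\code}{code}
\DeclareMathOperator{\out}{out}

\title{The equational theory of semilattices of archimedean epigroups and tameness of $\DS$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
The finite semilattices of archimedean epigroups form the pseudovariety $\DS$. We describe equality in free pro-$\DS$ monoids by a recursion on the number of letters. From this description we deduce that semilattices of archimedean epigroups have the same equational theory as their finite members. This theory is decidable and not finitely based, and we give an explicit basis for it. We also prove that $\DS$ is tame, so that separation of rational languages by $\DS$-languages is decidable, and that $\DA$ is completely tame.
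\end{abstract}

\section{Introduction}

An \emph{epigroup} is a semigroup in which each element $x$ has a power lying in a subgroup. Write $x^\omega$ for the identity of that subgroup and $\ov x$ for the group inverse of $xx^\omega$. We regard the \emph{pseudoinversion} $x\mapsto\ov x$ as a basic operation, so that $x^\omega=\ov xx$ is a term. The study of epigroups in this signature goes back to Shevrin~\cite{Shevrin,Shevrin_survey}. In finite semigroup theory the same signature is called $\kappa$.

Zhil'tsov announced, and Mikhailova~\cite{Mikhailova} proved, that all epigroups and finite epigroups have the same equational theory, and that this theory is decidable. Costa~\cite{Costa} treated the finite case independently. A basis is formed by the identities
\begin{equation}\label{eq:Z}
\begin{gathered}
(xy)z\is x(yz),\qquad \ov{xy}\,x\is x\,\ov{yx},\qquad \ov x^2x\is\ov x,\qquad x^2\ov x\is\ov{\ov x},\\
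\ov{\ov xx}\is\ov xx,\qquad \ov{x^p}\is\ov x^p\quad(p\text{ prime}).
\end{gathered}
\end{equation}

A central class in the structure theory is the class $\mathfrak D$ of \emph{semilattices of archimedean epigroups}. Recall that an epigroup is archimedean if and only if it is a nil-extension of a completely simple semigroup~\cite{Shevrin}. The finite members of $\mathfrak D$ are the finite semigroups whose regular $\mathcal D$-classes are subsemigroups. They form the pseudovariety $\DS$, which Sch\"utzenberger~\cite{Sch} considered in connection with unambiguous products of languages.

The free profinite objects of $\DS$ have long been only partly understood; see~\cite[Chapter~8]{Almeida}. The word problem for $\kappa$-terms has been solved separately for many subclasses of $\DS$. They include $\mathcal J$-trivial semigroups~\cite{Almeida}, completely regular semigroups~\cite{AT}, the class $\DA$ of aperiodic members of $\DS$~\cite{Moura}, local groups~\cite{CNT_word} and the class $\mathsf{DAb}$~\cite{AKW}. As far as we know, it has remained open for $\DS$ itself. Our first result settles it, together with the other questions that Zhil'tsov's theorem answers for all epigroups.

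\begin{Theorem}\label{THM_Theory}
The classes $\mathfrak D$ and $\DS$ have the same equational theory, and this theory is decidable. It has no finite basis. A basis consists of the identities~\eqref{eq:Z} and the identity
\begin{equation}\label{eq:D}
\bigl((xyztu)^\omega\;\ov y\;\ov t\;(xyztu)^\omega\bigr)^\omega\is(xyztu)^\omega .
\end{equation}
\end{Theorem}

In finite semigroup theory, such word problems matter chiefly as one half of \emph{tameness}, a property introduced by Almeida and Steinberg~\cite{AS}; see also the survey~\cite{Almeida_survey}. The other half is \emph{reducibility}: if a finite system of equations with rational constraints has a profinite solution, then it has a solution in $\kappa$-terms. A pseudovariety with decidable membership is \emph{$\kappa$-tame} if its word problem for $\kappa$-terms is decidable and it is reducible for systems associated with finite graphs. It is \emph{completely $\kappa$-tame} if, moreover, it is reducible for all finite systems of equations between $\kappa$-terms. For finite groups, $\kappa$-tameness is a form of Ash's theorem~\cite{Ash}.

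\begin{Theorem}\label{THM_Tame}
The pseudovariety $\DS$ is $\kappa$-tame. The pseudovariety $\DA$ is completely $\kappa$-tame.
\end{Theorem}

In particular, $\DS$-pointlike sets are computable. The closest earlier results known to us are the complete reducibility of the class of $\mathcal R$-trivial semigroups~\cite{ACZ_R}, its extension to the classes $\mathsf{DRH}$~\cite{AB}, and the reducibility of $\DA$ for the pointlike and idempotent pointlike systems~\cite{ACZ_point}.

Both theorems come from Theorem~\ref{THM_Structure}. It reduces equality over $\DS$ on $n$ letters to equality over $\DS$ on $n-1$ letters and equality over local groups. Section~\ref{sec:prelim} collects the tools, Section~\ref{sec:pieces} proves the reduction, and Sections~\ref{sec:theory} and~\ref{sec:tame} contain the proofs of Theorems~\ref{THM_Theory} and~\ref{THM_Tame}.

Several ingredients come from earlier work. We cut a word at the right ends of its minimal factors of full content, apart from a few extra cuts near its beginning. Essentially the same factors underlie the characteristic sequences of Ka\v{d}ourek and Pol\'ak~\cite{KP} for completely regular semigroups. The results on local groups that we need are due to Costa, Nogueira and Teixeira~\cite{CNT_red,CNT_word}. Marking local maxima, as in Subsection~\ref{sub:blocks}, is a standard way of breaking symmetry locally. Lemma~\ref{Lemma_Lift} is close to the results on closures of rational languages in~\cite{ACZ_PR}. The proof that there is no finite basis adapts an argument of Volkov given in~\cite{Mikhailova}.

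\section{Terms, sequences and transducers}\label{sec:prelim}

\subsection{Basic definitions}

Alphabets are finite. A \emph{term} is either the empty word or an expression built from letters by multiplication and pseudoinversion. As in~\cite{Mikhailova}, we write $z^{\omega+r}$ for $\ov zz^{r+1}$ if $r\ge0$ and for $\ov z^{\,-r}$ if $r<0$, and we regard terms as built from products and such powers. The \emph{content} $c(u)$ is the set of letters of $u$.

For large $i$, let $u^{[i]}$ be the word obtained from the term $u$ by replacing $\omega$ with $i!$ in all exponents. In a given finite semigroup, $u$ and $u^{[i]}$ take the same values once $i$ is large.

Let $\mathsf V$ be a pseudovariety of semigroups. Two sequences $(u_i)$, $(v_i)$ in $X^*$ are \emph{$\mathsf V$-equivalent}, written $u_i\sim_{\mathsf V}v_i$, if for every morphism $\eta\colon X^+\to T\in\mathsf V$ we have $\eta(u_i)=\eta(v_i)$ for large $i$. Here the empty word is sent to the new identity of the monoid $T^1$ obtained by adjoining an identity to $T$. Thus $\mathsf V$ satisfies $u\is v$ if and only if $u^{[i]}\sim_{\mathsf V}v^{[i]}$. More generally, two convergent sequences have the same limit in the free pro-$\mathsf V$ object exactly when they are $\mathsf V$-equivalent.

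Let $\mathsf H$ be a pseudovariety of groups. We denote by $\DSH$ the class of members of $\DS$ whose subgroups lie in $\mathsf H$. We denote by $\LH$ the class of finite semigroups $T$ such that $eTe\in\mathsf H$ for each idempotent $e\in T$. If $\mathsf H$ consists of all finite groups, these classes are $\DS$ and $\LG$. If $\mathsf H$ is trivial, they are $\DA$ and $\LI$.

The class $\DSH$ contains all finite bands and is closed under adjoining an identity. So $\DSH$-equivalence can be tested with monoid morphisms. Two sequences are $\LI$-equivalent if and only if, for each $k$, their members eventually have the same prefixes and the same suffixes of length at most $k$. Note that $\LI\subseteq\LH$.

\subsection{Results that we use}

\begin{Known}[\cite{Mikhailova,Costa}]\label{K_Z}
An identity holds in all finite semigroups if and only if it follows from~\eqref{eq:Z}. The identities~\eqref{eq:Z} hold in all epigroups.
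\end{Known}

\begin{Known}[\cite{CNT_word}]\label{K_LG}
The equational theory of $\LG$ is decidable. It has a basis consisting of identities true in all finite semigroups and the identity $(x^\omega yx^\omega)^\omega\is x^\omega$.
\end{Known}

\begin{Known}[\cite{Ash,AS,CNT_red}]\label{K_red}
The pseudovariety $\LG$ is reducible for systems associated with finite graphs.
\end{Known}

The notions in Theorem~\ref{K_red} are defined in Section~\ref{sec:tame}. The theorem follows from three facts: the class $\mathsf G$ of finite groups is reducible for such systems, this property passes from $\mathsf V$ to $\mathsf V*\mathsf D$, and $\LG=\mathsf G*\mathsf D$.

\subsection{Two membership tests}

The first test is standard.

\begin{Lemma}\label{Lemma_Content}
\emph{1.} If $x,y$ are terms with $c(y)\subseteq c(x)\ne\varnothing$, then $\mathfrak D$ satisfies
\begin{equation}\label{eq:scheme}
(x^\omega yx^\omega)^\omega\is x^\omega .
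\end{equation}

\emph{2.} Let $\varphi$ be a morphism from $A^*$ onto a finite monoid $N$. Then $N\in\DSH$ if and only if, for every word $w$, the set $\varphi(w)^\omega\varphi(c(w)^*)\varphi(w)^\omega$ is a group from $\mathsf H$.
\end{Lemma}

\begin{proof}
Let $e$ be a value of $x^\omega$. The corresponding value of $eye$ lies in the archimedean component of $e$, and hence in the completely simple ideal of that component. It therefore lies in the maximal subgroup at $e$. This proves item~1 and the necessity in item~2.

Conversely, the condition in item~2 gives the identity $((xy)^\omega(yx)^\omega(xy)^\omega)^\omega\is(xy)^\omega$, which defines $\DS$. If $\{\varphi(w_1),\dots,\varphi(w_r)\}$ is a subgroup of $N$, then it is contained in the group attached to $w=w_1\cdots w_r$. So it belongs to $\mathsf H$.
\end{proof}

A \emph{transducer} from $X$ to $Y$ has a finite set $Q$ of states, one of which is initial. For each state and each letter of $X$ it specifies the next state and an output word in $Y^*$. Call a word \emph{resetting} if it sends all states to one state and produces a non-empty output from each state.

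Given $\eta\colon Y^+\to T\in\LH$, let $\out(s,z)\in T^1$ be the image of the output produced by $z$ from the state $s$. The word $z$ acts on $Q\times T^1$ by $(s,h)\mapsto(sz,\,h\out(s,z))$. Denote this transformation by $\mu(z)$.

\begin{Lemma}\label{Lemma_Reset}
\emph{1.} If $w$ is resetting and $e=\mu(w)^\omega$, then $e\mu(X^*)e$ is a group from $\mathsf H$.

\emph{2.} Suppose that all sufficiently long words are resetting. Then the transducer sends $\LH$-equivalent sequences to $\LH$-equivalent sequences. Moreover, for each term $u$ there is a term $U$ such that $U^{[i]}$ is the output on $u^{[i]}$ for large $i$.
\end{Lemma}

\begin{proof}
1. Let $f$ be the state to which $e$ sends all states. Then $g=\out(f,e)$ is an idempotent of $T$. Every $z\in e\mu(X^*)e$ sends all states to $f$, so $z\mapsto\out(f,z)$ is a morphism into the group $gTg$. It is injective, because $\out(s,z)=\out(s,e)\out(f,z)$ for each state $s$.

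2. By item~1 we have $\mu(X^+)\in\LH$ for every $\eta$, which gives the first claim. We prove the second claim by induction on $u$, for all starting states at once. Letters and products are clear. For a power, write $z^{\omega+r}=z^jz^{\omega+r-j}$ with $j$ so large that all words of length at least $j$ are resetting. The state reached after $z^j$ is fixed by $z$. If $Z$ is the output of $z$ from that state, then the second factor has output $Z^{\omega+r-j}$.
\end{proof}

\section{Pieces and blocks}\label{sec:pieces}

\subsection{Pieces}

Fix an alphabet $A$ with $n\ge1$ letters. A word or term of content $A$ is called \emph{full}. An \emph{order} is a list of the letters of $A$ without repetitions, thought of as running from the oldest letter to the most recent one. Let $\old(q)$ be the first letter of the order $q$. Words act on orders: reading a letter moves it to the end of the list.

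Read a word $u$ starting from an order $q_0$, and make a \emph{cut} just after each occurrence of a letter that is the oldest one at the moment when it is read. The oldest letter does not change until it is read, so we obtain a factorization
\begin{equation}\label{eq:pieces}
u=v_1a_1\cdot v_2a_2\cdots v_ka_k\cdot t,\qquad a_j=\old(q_{j-1}),\quad q_j=q_{j-1}v_ja_j,
\end{equation}
in which $v_j$ omits $a_j$ and $t$ omits $\old(q_k)$. We call the words $v_ja_j$ the \emph{pieces} of $u$, and $t$ its \emph{tail}. Unless another starting order is named, $q_0$ is an order $o$ fixed once and for all. For example, if $o=(a,b,c)$, then $bbacabcbcab$ factors as $bba\cdot c\cdot ab\cdot c\cdot bca\cdot b$, with empty tail.

\begin{Lemma}\label{Lemma_Cuts}
\emph{1.} The order reached after a full word does not depend on the starting order. A full word contains a cut for every starting order.

\emph{2.} Suppose that a cut follows an occurrence of $a$. Then all other letters occur between this occurrence and any earlier occurrence of $a$.

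\emph{3.} The product of any $n$ consecutive pieces is full.
\end{Lemma}

\begin{proof}
After a full word, the letters are listed in the order of their last occurrences. A full word also contains the letter that is oldest at the start. This gives item~1. For item~2, note that $a$ must pass from the end of the list to its beginning. For item~3, note that as long as some letter has not been read in the product, the oldest letter is such a letter. So each piece contributes a new letter until all letters have been read.
\end{proof}

Given a morphism $\theta$ from $A^*$ to a finite monoid, define the \emph{code} of the word~\eqref{eq:pieces} as
\[
\code_\theta(u)=(q_0,\theta(v_1))\,(q_1,\theta(v_2))\cdots(q_{k-1},\theta(v_k)).
\]
It is a word over a finite alphabet. Call $\theta$ \emph{fine} if $\theta(v)$ determines the content of $v$ and the action of $v$ on orders. These two data together define a morphism onto a band. Hence every morphism into a monoid from $\DSH$ factors through a fine morphism into a monoid from $\DSH$.

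\begin{Proposition}\label{Prop_Necessity}
Let $u_i\sim_{\DSH}u'_i$. Then $\tail(u_i)\sim_{\DSH}\tail(u_i')$, and $\code_\theta(u_i)\sim_{\LH}\code_\theta(u'_i)$ for every morphism $\theta$ into a monoid from $\DSH$.
\end{Proposition}

\begin{proof}
We may assume that $\theta$ is fine. Consider the transducer whose states are the pairs $(q,\theta(v))$, where $q$ is an order and $v$ omits $\old(q)$. Its initial state is $(o,1)$. A letter $b\ne\old(q)$ leads from $(q,\theta(v))$ to $(q,\theta(vb))$ and produces no output. The letter $a=\old(q)$ leads to $(qva,1)$ and produces the letter $(q,\theta(v))$. On input $u$ the output is $\code_\theta(u)$, and the final state records $\theta(\tail(u))$.

Fix a morphism $\eta$ from the non-empty output words to some $T\in\LH$, and let $\mu$ be as in Lemma~\ref{Lemma_Reset}. It suffices to show that $\mu(A^*)\in\DSH$, since then $\mu(u_i)=\mu(u'_i)$ for large $i$. We use Lemma~\ref{Lemma_Content}. Take a word $w$ and put $B=c(w)$. Choose $k\ge1$ such that both $e=\mu(w^k)$ and $\theta(w^k)$ are idempotent.

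Suppose that $B=A$. Then $w^2$ is resetting. Indeed, by item~1 of Lemma~\ref{Lemma_Cuts}, the second copy of $w$ is read from an order that does not depend on the starting state, and it contains a cut. The state after that cut does not depend on the starting state either. By Lemma~\ref{Lemma_Reset}, $e\mu(A^*)e$ is a group from $\mathsf H$.

Suppose that $B\ne A$. After $w$ has been read, the oldest letter is outside $B$. From then on a word $z\in B^*$ produces no output and only multiplies the second component of the state by $\theta(z)$. Thus, for $z\in w^kB^*w^k$, the transformation $\mu(z)=\mu(w^kz)$ depends only on $\theta(z)$. Hence $e\mu(B^*)e$ is a homomorphic image of $\theta(w^kB^*w^k)$, which is a group from $\mathsf H$.
\end{proof}

\subsection{Blocks}\label{sub:blocks}

By Lemma~\ref{Lemma_Content}, the images of the full words in a monoid from $\DSH$ form a semigroup from $\LH$. Pieces need not be full, so to reverse Proposition~\ref{Prop_Necessity} we group them into full blocks. The grouping has to follow a local rule.

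A \emph{piece alphabet} is a finite set $P$ in which each letter $p$ has a \emph{sample} $(q,v)$, where $q$ is an order and $v$ is a word omitting $\old(q)$. The \emph{colour} of $p$ is $a_p=\old(q)$, its \emph{source} is $q$, its \emph{target} is $qva_p$, and its \emph{content} is $c(p)=c(va_p)$. A word over $P$ is a \emph{path} if the target of each letter is the source of the next. Multiplying the words $va_p$ along a path gives a word whose pieces, read from the first source, are exactly these words.

Number the letters of $A$, so that colours can be compared. Let $W=p_1\cdots p_m$ be any word over $P$. Call a position $j$ \emph{marked} if $n\le j\le m-n+1$ and $a_{p_j}\ge a_{p_l}$ whenever $|l-j|<n$. If $j<j'$ are consecutive marked positions, call $p_{j+1}\cdots p_{j'}$ a \emph{block}. This gives a factorization
\begin{equation}\label{eq:blocks}
W=h\,b_1\cdots b_r\,h',
\end{equation}
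where $h$ ends at the first marked position and $b_1,\dots,b_r$ are the blocks. If no position is marked, we put $h=W$ and let the rest be empty.

Every factor of length $2n^2$ contains a marked position. Indeed, start at its middle, and move to a position of larger colour at distance less than $n$ for as long as this is possible. There are at most $n-1$ moves, and all inspected positions stay inside the factor. Hence blocks have length at most $2n^2$, and we may regard $\beta(W)=b_1\cdots b_r$ as a word over a finite alphabet of blocks.

\begin{Lemma}\label{Lemma_Blocks}
\emph{1.} In each block of a path, the contents of the letters cover $A$.

\emph{2.} If $W_i\sim_{\LH}W'_i$, then $\beta(W_i)\sim_{\LH}\beta(W'_i)$. Moreover, for large $i$ the words $W_i$ and $W'_i$ have the same factors $h$ and $h'$ in~\eqref{eq:blocks}.

\emph{3.} For every term $U$ over $P$ there are words $h,h'$ and a term $B$ over the alphabet of blocks such that, for large $i$, the factorization~\eqref{eq:blocks} of $U^{[i]}$ is $hB^{[i]}h'$.
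\end{Lemma}

\begin{proof}
Two marked positions at distance less than $n$ have the same colour. So item~1 follows from items~2 and~3 of Lemma~\ref{Lemma_Cuts}.

The map $\beta$ is computed by a transducer that stores the last $4n^2$ letters read, and outputs a block when it has read $n-1$ letters beyond the end of the block. Every word of length at least $4n^2$ is resetting for this transducer. The factors $h$ and $h'$ are determined by the prefixes and suffixes of length at most $4n^2$. Items~2 and~3 now follow from Lemma~\ref{Lemma_Reset}.
\end{proof}

\begin{Proposition}\label{Prop_Paths}
Let $P$ be a piece alphabet and $N\in\DSH$ a monoid. Let $\varphi\colon A^*\to N$ and $\psi\colon P^*\to N$ be morphisms such that each $\psi(p)$ is the image under $\varphi$ of a word of content $c(p)$. If $W_i$ and $W'_i$ are paths with $W_i\sim_{\LH}W'_i$, then $\psi(W_i)=\psi(W'_i)$ for large $i$.
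\end{Proposition}

\begin{proof}
Let $T\in\LH$ be the image under $\varphi$ of the set of full words. By item~1 of Lemma~\ref{Lemma_Blocks}, $\psi$ sends every block of a path into $T$. By item~2, the products of the values of the blocks of $W_i$ and of $W'_i$ eventually agree, and so do the outer factors.
\end{proof}

\subsection{Equality over $\DSH$}

\begin{Theorem}\label{THM_Structure}
Sequences $(u_i)$ and $(u'_i)$ in $A^*$ are $\DSH$-equivalent if and only if both of the following hold:
\begin{enumerate}
\item[\textup{(i)}] $\tail(u_i)\sim_{\DSH}\tail(u'_i)$;
\item[\textup{(ii)}] $\code_\theta(u_i)\sim_{\LH}\code_\theta(u'_i)$ for every morphism $\theta$ from $A^*$ into a monoid from $\DSH$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Necessity is Proposition~\ref{Prop_Necessity}. For sufficiency, let $\theta$ be a fine morphism into a monoid from $\DSH$. The pairs $(q,\theta(v))$ with $v$ omitting $\old(q)$ form a piece alphabet with samples $(q,v)$, and codes are paths over it. Apply Proposition~\ref{Prop_Paths} with $\varphi=\theta$ and $\psi(q,\theta(v))=\theta(v\old(q))$. Since $\theta(u)=\psi(\code_\theta(u))\,\theta(\tail(u))$, we get $\theta(u_i)=\theta(u'_i)$ for large $i$.
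\end{proof}

The tails, and the words to which $\theta$ is applied in a code, each omit a letter of $A$. So Theorem~\ref{THM_Structure} describes equality in the free pro-$\DSH$ monoid by recursion on $|A|$.

\section{Proof of Theorem~\ref{THM_Theory}}\label{sec:theory}

\subsection{Decidability}

A \emph{symbolic piece} is a pair $(q,v)$, where $q$ is an order and $v$ is a term omitting $\old(q)$.

\begin{Lemma}\label{Lemma_Split}
Given a term $u$ over $A$ and an order $q$, one can compute a term $U$ whose letters are symbolic pieces, and a term $t$, with the following property for large $i$. When $u^{[i]}$ is read from $q$, its tail is $t^{[i]}$, and its list of pairs $(q_{j-1},v_j)$ in~\eqref{eq:pieces} is obtained from $U^{[i]}$ by replacing each letter $(q',v)$ with $(q',v^{[i]})$.
\end{Lemma}

\begin{proof}
We induct on $u$, keeping $U$ either empty or of the form $(q,v)U'$. Letters and the empty term are clear. The action of a term on orders is computable, and it agrees with that of its approximating words for large $i$.

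Let $u=u_1u_2$. Let $(U_1,t_1)$ be the result for $u_1$ and $q$, and let $q'$ be the order at which $t_1$ begins. Let $(U_2,t_2)$ be the result for $u_2$ and $qu_1$. If $U_2$ is empty, take $(U_1,t_1t_2)$. If $U_2=(qu_1,v)U'_2$, take $\bigl(U_1(q',t_1v)U'_2,\;t_2\bigr)$.

Let $u=z^{\omega+r}$. Since $z^{\omega+r}=z\cdot z^{\omega+r-1}$ and $qz^2=qz$, the product case allows us to assume that $qz=q$. Let $(Z,t)$ be the result for $z$ and $q$. If $Z$ is empty, then all of $u$ is the tail. Otherwise write $Z=(q,v)Z'$, and let $q'$ be the order at which $t$ begins. Then take $U=Z\bigl((q',tv)Z'\bigr)^{\omega+r-1}$ and the tail $t$.
\end{proof}

Let $u,u'$ be terms of content $A$, and let $(U,t)$, $(U',t')$ be given by Lemma~\ref{Lemma_Split} for the order $o$. Identify two symbolic pieces $(q,v)$ and $(q',v')$ occurring in $U$ or $U'$ if $q=q'$ and $\DS$ satisfies $v\is v'$. Let $P$ be the set of classes, and let $V,V'$ be the terms over $P$ obtained from $U,U'$.

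\begin{Proposition}\label{Prop_Word}
The class $\DS$ satisfies $u\is u'$ if and only if $\DS$ satisfies $t\is t'$ and $\LG$ satisfies $V\is V'$.
\end{Proposition}

\begin{proof}
Let $\theta$ be a morphism into a monoid from $\DS$. For large $i$, the codes of $u^{[i]}$ and $u'^{[i]}$ are the images of $V^{[i]}$ and $V'^{[i]}$ under the letter-to-letter map $(q,v)\mapsto(q,\theta(v))$. Since $P$ is finite, this map is injective for some $\theta$. Now apply Theorem~\ref{THM_Structure}.
\end{proof}

Terms of different contents are distinguished by a semilattice. For terms of content $A$, computing $P$ and testing $t\is t'$ only require comparing terms whose contents are smaller than $A$. The identity $V\is V'$ can be tested by Theorem~\ref{K_LG}. By recursion on $|A|$, the equational theory of $\DS$ is decidable.

\subsection{The basis}

Let $\Sigma$ consist of~\eqref{eq:Z} and~\eqref{eq:D}. The identity~\eqref{eq:D} has the form~\eqref{eq:scheme}, so $\Sigma$ holds in $\mathfrak D$.

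\begin{Lemma}\label{Lemma_Scheme}
All the identities~\eqref{eq:scheme} with $c(y)\subseteq c(x)$ follow from $\Sigma$.
\end{Lemma}

\begin{proof}
Let $S$ be a unary semigroup satisfying $\Sigma$. By Theorem~\ref{K_Z}, it satisfies every identity true in all finite semigroups. Evaluate the letters in $S$, let $e$ be the value of $x^\omega$, and put $K=\{g\in S\mid e\in SgS\}$. This set contains $e$ and is closed under taking factors. Since $g$ is a factor of $\ov g$, it contains the values of all letters of $x$.

Let $g,g'\in K$. Then $e=e^2=s_1gs_2g's_3$ for some $s_1,s_2,s_3\in S$. As $e^\omega=e$, the identity~\eqref{eq:D} gives
\begin{equation}\label{eq:gg}
\bigl(e\,\ov g\;\ov{g'}\,e\bigr)^\omega=e .
\end{equation}
Thus $\ov g\;\ov{g'}=\ov g^{\,2}\cdot gg'\cdot\ov{g'}^{\,2}$ lies in $K$, and so do $\ov g$ and $gg'$. Hence $K$ is closed under both operations, and it contains the value $g$ of $x^\omega yx^\omega$. Put $g'=g$ in~\eqref{eq:gg}. By an identity true in all finite semigroups, the left-hand side then equals $g^\omega$. So $g^\omega=e$.
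\end{proof}

\begin{Proposition}\label{Prop_Basis}
Every identity $u\is u'$ true in $\DS$ follows from $\Sigma$.
\end{Proposition}

\begin{proof}
We induct on the size of the common content $A$ of $u$ and $u'$, the empty case being trivial. Use the notation of Proposition~\ref{Prop_Word}. For $p\in P$ choose a representative $(q,v)$ and put $\sigma(p)=v\old(q)$. Make $P$ a piece alphabet by taking the sample $(q,v^{[i]})$ for a large $i$. Terms that are equal over $\DS$ have the same content and the same action on orders, so $V^{[i]}$ and $V'^{[i]}$ are paths for large $i$.

By Lemma~\ref{Lemma_Split} and Theorem~\ref{K_Z}, the identities~\eqref{eq:Z} transform $u$ into the term obtained from $Ut$ by replacing each symbolic piece $(q,v)$ with $v\old(q)$. The same holds for $u'$. The induction hypothesis allows us to replace each $v$ by its representative, and $t'$ by $t$. So $\Sigma$ implies
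\[
u\is\sigma(V)\,t\qquad\text{and}\qquad u'\is\sigma(V')\,t .
\]

Since $\LG$ satisfies $V\is V'$, Lemma~\ref{Lemma_Blocks} provides words $h,h'$ over $P$ and terms $B,B'$ over the alphabet of blocks with two properties. First, $\LG$ satisfies $B\is B'$. Second, when blocks are spelled out, $V\is hBh'$ and $V'\is hB'h'$ hold in all finite semigroups. It remains to derive $\sigma(B)\is\sigma(B')$.

If $B$ and $B'$ are empty, there is nothing to prove. Otherwise Theorem~\ref{K_LG} gives a derivation of $B\is B'$ from~\eqref{eq:Z} and $(x^\omega yx^\omega)^\omega\is x^\omega$. After renaming any extra variables, we may assume that it uses only letters of $B$ and $B'$. For each such letter $b$, the term $\sigma(b)$ is full, by item~1 of Lemma~\ref{Lemma_Blocks}. So $\sigma$ turns every use of the last identity into an instance of~\eqref{eq:scheme} with $c(x)=c(y)=A$. Lemma~\ref{Lemma_Scheme} finishes the proof.
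\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM_Theory}]
The consequences of $\Sigma$ hold in $\mathfrak D$, the identities of $\mathfrak D$ hold in $\DS$, and the identities of $\DS$ follow from $\Sigma$. So these three sets coincide, and we have seen that the last one is decidable.

If the theory were finitely based, some finite subset of $\Sigma$ would be a basis. It therefore suffices to find, for each prime $p$, a unary semigroup that satisfies all of $\Sigma$ except $\ov{x^p}\is\ov x^p$.

Let $S$ be the disjoint union of a cyclic group $C$ of order $p$ and a left zero semigroup $\{e,f\}$. Let each element of $C$ act as a two-sided identity on $e$ and $f$. Put
\[
\ov 1=\ov e=e,\qquad \ov g=\ov f=f\quad\text{for }g\in C\setminus\{1\}.
\]
Every pseudoinverse is a left zero of $S$, and $x\ov x=\ov x=\ov{\ov x}$ for all $x$. This gives~\eqref{eq:D} and the third, fourth and fifth identities in~\eqref{eq:Z}. Both sides of $\ov{xy}\,x\is x\,\ov{yx}$ equal $x$ if $x\notin C$, and both equal $\ov{xy}$ if $x\in C$. For a prime $\ell\ne p$ we have $\ov{x^\ell}=\ov x=\ov x^{\,\ell}$. However, $\ov{g^p}=e\ne f=\ov g^{\,p}$ for a generator $g$ of $C$.
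\end{proof}

\section{Proof of Theorem~\ref{THM_Tame}}\label{sec:tame}

\subsection{Systems of equations}

A \emph{system} over an alphabet consists of finitely many equations between terms in a set of variables, together with a rational language for each variable, called its \emph{constraint}. A \emph{$\mathsf V$-solution} is a sequence $(\delta_i)$ of substitutions of words for the variables that respect the constraints and make the two sides of each equation $\mathsf V$-equivalent. If the sides contain pseudoinversion, $\omega$ is read as $i!$. By compactness, such a sequence exists exactly when there is a solution in the usual profinite sense. A \emph{term solution} is a substitution $\delta$ of terms for the variables such that $x\mapsto\delta(x)^{[i]}$, for large $i$, is a $\mathsf V$-solution.

The pseudovariety $\mathsf V$ is \emph{reducible} for a class of systems if every system in the class that has a $\mathsf V$-solution has a term solution. A \emph{word system} is a system whose equations contain no pseudoinversion. A \emph{graph system} has a variable for each vertex and each edge of a finite directed graph, and the equation $se=s'$ for each edge $e$ from $s$ to $s'$. Constants may be used in systems, as variables whose constraints consist of one word. We pass to subsequences of solutions freely.

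We allow variables to be empty, so graph systems may contain equations $s=s'$. For $\LH$, reducibility in this sense follows from reducibility with non-empty values. To see this, arrange that each variable is always empty or never empty, and put a new letter $\#$ in front of all vertex values. Replace each empty edge from $s$ to $s'$ by two edges with the constant value $\#$, going from $s$ and from $s'$ to a new vertex. Adjust the constraints accordingly. In a term solution, the initial $\#$ can be brought to the front of each vertex term by using $z^{\omega+r}=zz^{\omega+r-1}$. All the added letters can then be cancelled, because deleting the first or the last letter preserves $\LH$-equivalence by Lemma~\ref{Lemma_Reset}.

We will prove the following transfer theorem.

\begin{Theorem}\label{THM_Transfer}
\emph{1.} If $\LH$ is reducible for graph systems, then so is $\DSH$.

\emph{2.} If $\LH$ is reducible for word systems, then $\DSH$ is reducible for all systems.
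\end{Theorem}

We need one more fact about terms. Let $M$ be a finite monoid, and let $X$ be a morphism from $P^*$ to the monoid of subsets of $M$. Put $P'=\{(p,m)\mid p\in P,\ m\in X(p)\}$. A term over $P'$ has a \emph{projection}, which is the term over $P$ given by the first components. It also has a \emph{value} in $M$, given by the second components.

\begin{Lemma}\label{Lemma_Lift}
Let $U$ be a term over $P$ and let $m\in X(U)$. Then some term over $P'$ has value $m$ and a projection that equals $U$ in all finite semigroups.
\end{Lemma}

\begin{proof}
We induct on $U$. Only the case $U=Z^{\omega+r}$ needs an argument. Choose $k=i!$ with $i$ so large that $X(U)=X(Z)^{k+r}$, $i\ge|M|$ and $k+r\ge|M|$. Write $m=m_1\cdots m_{k+r}$ with all factors in $X(Z)$, and let $Z_s$ be a lift of $Z$ with value $m_s$. There are $l\ge0$ and $1\le j\le|M|$ such that $m_1\cdots m_l=m_1\cdots m_{l+j}$. The term
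\[
Z_1\cdots Z_l\,(Z_{l+1}\cdots Z_{l+j})^{\omega+1-k/j}\,Z_{l+j+1}\cdots Z_{k+r}
\]
has value $m$. In finite semigroups its projection equals $Z^{k+r-j}Z^{\omega+j-k}=Z^{\omega+r}$.
\end{proof}

\subsection{The upper and lower systems}\label{sub:upper}

Consider a word system over an alphabet $A_0\supseteq A$, with a $\DSH$-solution $(\delta_i)$. Suppose that its variables are divided into \emph{big} and \emph{small} ones, constants being small. A \emph{seam} is an expression $ya$, where $y$ is a word in small variables and $a\in A$.

We call an equation \emph{prepared} if each of its sides takes values in $A^*$ and is written as $F_1\cdots F_k\,t$ so that the following hold.
\begin{itemize}
\item Each $F_j$ is a seam or a big variable, and $t$ is a word in small variables.
\item When the value of the side under $\delta_i$ is read from $o$, each seam gives one piece, each big variable gives a possibly empty product of pieces, and $t$ gives the tail.
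\item The orders before and after $F_j$ do not depend on $i$. For a big variable, they are the same at all of its occurrences in the system.
\end{itemize}
Assume that every equation either is prepared or contains only small variables. We call the equations of the second kind \emph{passive}.

Choose a morphism $\alpha$ from $A_0^*$ to a finite monoid $M$ that recognizes all constraints and determines content. We may assume that $\alpha\delta_i(x)$ is a constant $m_x$ for each variable $x$, and that the constraint of $x$ is $\alpha^{-1}(m_x)$.

For an order $q$, let $\Omega_q$ be the free pro-$\DSH$ monoid on $A\setminus\{\old(q)\}$. We may assume that, for each seam $ya$ starting at $q$, the words $\delta_i(y)$ converge in $\Omega_q$. Call these finitely many limits \emph{special}.

For $\xi\in\Omega_q$, let $M(\xi)$ be the set of those $m\in M$ for which $\xi$ is a limit of words with $\alpha$-value $m$. As $M$ is finite, $\xi$ has a clopen neighbourhood $O_\xi$ in which all words have $\alpha$-values in $M(\xi)$. We shrink $O_\xi$ so that all its words have the same content and the same action on orders.

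Partition $\Omega_q$ into finitely many non-empty clopen \emph{cells}, each contained in some $O_\xi$. For each cell fix such a point $\xi$ and call it the \emph{centre} of the cell. We arrange that each special point is the centre of the cell containing it. To do so, first choose disjoint small neighbourhoods of the special points, and then cover the rest by compactness.

Let $P$ be the set of pairs $p=(q,C)$, where $C$ is a cell of $\Omega_q$. It is a piece alphabet, with samples $(q,v)$ for words $v\in C$. Let $\xi_p$ be the centre of $C$, and put $X(p)=M(\xi_p)\alpha(a_p)$. A piece $va$ starting at $q$ is encoded by the letter $(q,C)$ with $v\in C$. For large $i$, each seam is encoded by a fixed letter of $P$.

The \emph{upper system} is a system over $P$ in the big variables. Its equations are obtained from the prepared equations by deleting the tails and replacing each seam with its letter. The constraint of a big variable $W$ is the rational set of paths $w$ that lead from the order before $W$ to the order after $W$ and satisfy $m_W\in X(w)$.

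The encodings of the words $\delta_i(W)$ respect these constraints. They form an $\LH$-solution by Theorem~\ref{THM_Structure}, because a single morphism $\theta$ from $A^*$ into a monoid from $\DSH$ recognizes all cells.

The \emph{lower system} has the small variables, with their old constraints, and new variables $z_{p,m}$ for $p\in P$ and $m\in M(\xi_p)$. The constraint of $z_{p,m}$ is $\alpha^{-1}(m)$. Its equations are:
\begin{enumerate}
\item[(a)] $z_{p,m}=z_{p,m'}$ for all $p\in P$ and $m,m'\in M(\xi_p)$;
\item[(b)] $y=z_{p,m}$ for each seam $ya$ encoded by $p$, with one arbitrarily chosen $m\in M(\xi_p)$;
\item[(c)] $t=t'$ for the tails $t,t'$ of the two sides of each prepared equation;
\item[(d)] the passive equations.
\end{enumerate}
Extend $(\delta_i)$ by letting $\delta_i(z_{p,m})$ be words with $\alpha$-value $m$ that omit $a_p$ and converge to $\xi_p$. This gives a $\DSH$-solution of the lower system. Indeed, (b) holds because special points are centres, and (c) holds by Theorem~\ref{THM_Structure}. In this solution the sides of the equations (a)--(c) have contents properly contained in $A$.

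\begin{Proposition}\label{Prop_Glue}
Suppose that the upper system has a term solution over $\LH$ and the lower system has a term solution over $\DSH$. Then the original system has a term solution over $\DSH$.
\end{Proposition}

\begin{proof}
Let $\varepsilon$ and $\delta$ be term solutions of the upper and the lower system, respectively. We extend $\delta$ to a big variable $W$ as follows. By Lemma~\ref{Lemma_Lift}, the term $\varepsilon(W)$ has a lift with value $m_W$. Each letter of this lift has the form $(p,m\alpha(a_p))$ with $m\in M(\xi_p)$. Replace it with $\delta(z_{p,m})a_p$, and call the resulting term $\delta(W)$. Then $\alpha\delta(W)=m_W$, so all constraints are respected.

Let $\varphi$ be a morphism from $A_0^*$ to a monoid from $\DSH$. By (a), the element $\psi(p)=\varphi(\delta(z_{p,m})a_p)$ does not depend on $m$. It is the image of a word of content $c(p)$, since $\alpha$ determines content. We have $\varphi\delta(W)=\psi\varepsilon(W)$ for each big variable $W$. By (b), we also have $\varphi\delta(ya)=\psi(p)$ for each seam $ya$ encoded by $p$.

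Thus the two sides of a prepared equation take the values $\psi(V)\,\varphi\delta(t)$ and $\psi(V')\,\varphi\delta(t')$, where $V,V'$ are the values under $\varepsilon$ of the sides of the corresponding upper equation. The words $V^{[i]}$ and $V'^{[i]}$ form $\LH$-equivalent sequences, and the constraints make them paths for large $i$. So $\psi(V)=\psi(V')$ by Proposition~\ref{Prop_Paths}, while $\varphi\delta(t)=\varphi\delta(t')$ by (c). The passive equations hold by (d).
\end{proof}

\subsection{Reducibility}

\begin{proof}[Proof of Theorem~\ref{THM_Transfer}]
1. We induct on the size of the alphabet $A=A_0$, the empty case being trivial. Let $(\delta_i)$ be a $\DSH$-solution of a graph system.

Replace each vertex variable $s$ by a product $W_st_s$, where the big variable $W_s$ stands for the product of the pieces of $\delta_i(s)$ and $t_s$ stands for the tail. Let $a_s$ be the oldest letter after $\delta_i(s)$. For an edge $e$ from $s$ to $s'$, read $\delta_i(e)$ after $\delta_i(s)$. If no cut occurs, keep $e$ as a small variable. Otherwise replace $e$ by $v_ea_sW_et_e$, where $v_ea_s$ runs up to the first cut, $t_e$ follows the last cut, and $W_e$ is big.

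On a subsequence, these cases and all the letters and orders involved do not depend on $i$. We constrain the new variables to keep their values under a morphism that recognizes the old constraints. The equation of $e$ becomes one of the prepared equations
\[
W_s\cdot t_se=W_{s'}\cdot t_{s'}\qquad\text{or}\qquad W_s\cdot(t_sv_ea_s)\cdot W_e\cdot t_e=W_{s'}\cdot t_{s'} .
\]

The upper equations have the forms $W_s=W_{s'}$ and $W_spW_e=W_{s'}$ with $p\in P$. They form a graph system once each edge of the second kind is subdivided. By hypothesis, this system has a term solution.

The lower equations have the forms
\[
z_{p,m}=z_{p,m'},\qquad t_sv_e=z_{p,m},\qquad t_se=t_{s'},\qquad t_e=t_{s'} .
\]
They also form a graph system. Attach the letter $a_p$ to the vertex $z_{p,m}$, the letter $a_s$ to the vertex $t_s$, and the letter $a_{s'}$ to the vertex $t_e$, where $s'$ is the end of $e$. The words $\delta_i(se)$ and $\delta_i(s')$ eventually lead to the same order. It follows that the attached letter is constant on each connected component, and that all values in the component omit it. The induction hypothesis gives a term solution on each component. Now apply Proposition~\ref{Prop_Glue}.

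2. First consider a word system over $A_0$ with a $\DSH$-solution $(\delta_i)$, in which we may assume that each variable has constant content. Let $\mathcal F$ be the family of all subsets of contents of sides of equations. We induct on $|\mathcal F|$. If $\mathcal F$ has no non-empty member, then any $\delta_i$ is a term solution. Otherwise let $A$ be a maximal member of $\mathcal F$, and put $n=|A|$.

Let $x$ be a variable occurring in an equation of content $A$. Display the first occurrences $b_1,\dots,b_r$ of the letters of $\delta_i(x)$:
\[
\delta_i(x)=b_1x_1b_2x_2\cdots b_rx_r .
\]
If $r<n$, then item~2 of Lemma~\ref{Lemma_Cuts} shows that, for any starting order, cuts can occur only just after the displayed letters. If $r=n$, this remains true up to $b_n$, and the order reached after $b_n$ does not depend on the starting order. If cuts occur after $b_n$, we split $x_n$ further as $vaWt$, where $va$ runs up to the first of these cuts and $t$ follows the last.

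On a subsequence, the shape of this factorization does not depend on $i$. Replace $x$ throughout the system by the corresponding product of constants and new variables, of which only $W$ is big. Constrain the new variables as in part~1. On a further subsequence, the cuts and orders at all occurrences are constant, so every equation of content $A$ is prepared. Since $A$ is maximal, a variable of content $A$ occurs in no other equation. Hence all other equations are passive.

The upper system has a term solution by hypothesis. The family attached to the lower system is contained in $\mathcal F\setminus\{A\}$, so the lower system has a term solution by induction. Proposition~\ref{Prop_Glue} completes the case of word systems.

For an arbitrary system, we remove pseudoinversions from the inside out. Replace a subterm $\ov x$, where $x$ is a word in the variables, by a new variable $y$. Add the equations $xy=yx$ and $yxy=y$, and strengthen the constraints so that $x$ and $y$ have the same fixed content. A given solution extends by $\delta_i(y)=\delta_i(x)^{i!-1}$.

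Conversely, evaluate a term solution of the new system in a monoid from $\DSH$. Then $f=xy$ is an idempotent and $f=x^ky^k=y^kx^k$ for all $k\ge1$. So $f=x^\omega fx^\omega$, and~\eqref{eq:scheme} gives $f=x^\omega$. Since $y=yf=fy$, it follows that $y=\ov x$. Thus we have a term solution of the old system.
\end{proof}

For $\DA$ we need the following simple fact about $\LI$; compare~\cite{AZ}.

\begin{Lemma}\label{Lemma_LI}
The pseudovariety $\LI$ is reducible for word systems.
\end{Lemma}

\begin{proof}
Let $(\delta_i)$ be a solution, and let $\alpha$ be a morphism into a finite monoid that recognizes the constraints. We may assume that each variable $x$ is either constant or \emph{long}. The latter means that the words $\delta_i(x)$ grow in length, their prefixes converge to a right-infinite word $\rho_x$, and their suffixes converge to a left-infinite word.

An equation without long variables is an equality of words. Any other equation has a long variable on each side. It amounts to a condition $w\rho_x=w'\rho_y$, with fixed words $w,w'$, together with a dual condition on suffixes.

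Divide the words $\rho_x$ into classes, two words being in the same class if they have a common infinite suffix. For each class choose $\tau$ such that every member has the form $\rho_x=w_x\tau$. Choose a prefix $\tau_0z$ of $\tau$ with $z$ non-empty and $\alpha(\tau_0z)=\alpha(\tau_0)$. If $\tau$ is ultimately periodic, do this so that $\tau=\tau_0zzz\cdots$. If it is not, then $ww_x\tau=w'w_y\tau$ forces $ww_x=w'w_y$. In both cases the prefix conditions remain true when $\tau$ is replaced by $\tau_0zzz\cdots$.

Now fix a large $i$. For each long variable $x$, insert $z^\omega$ after the prefix $w_x\tau_0$ of $\delta_i(x)$, and make the dual insertion near the end. The resulting terms have the same $\alpha$-values and satisfy the equations over $\LI$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM_Tame}]
The word problem for $\DS$ is decidable by Theorem~\ref{THM_Theory}. By Theorem~\ref{K_red} and part~1 of Theorem~\ref{THM_Transfer}, $\DS$ is reducible for graph systems. The word problem for $\DA$ is decidable by~\cite{Moura}. By Lemma~\ref{Lemma_LI} and part~2 of Theorem~\ref{THM_Transfer}, $\DA$ is reducible for all systems.
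\end{proof}

\begin{Corollary}
It is decidable whether a graph system has a $\DS$-solution, and whether an arbitrary system has a $\DA$-solution. In particular, the $\DS$-pointlike subsets of a finite semigroup are computable, and one can decide whether two rational languages are separated by a language recognized in $\DS$.
\end{Corollary}

\begin{proof}
This is the usual argument of~\cite{AS}. If a solution exists, then a search through terms finds one. If none exists, this is witnessed by one morphism into a member of the pseudovariety under which no words respecting the constraints satisfy the equations. Such witnesses can be enumerated and checked. Pointlike sets and inseparability are expressed by the graph systems $s_1=\dots=s_k$.
\end{proof}

\end{document}
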